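# Device-independent quantum key distribution with a realistic photon-pair source at 78% detection efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photonic device-independent quantum key distribution (QKD) is limited by detection efficiency. The recent threshold of 68.5% assumes one perfect qubit pair per round. With multi-pair emission, white noise and dark counts, the analysis of Liu *et al.* requires 86.2% and covers only collective attacks. Here we keep their optical setup but take the raw key from Alice's private measurement setting, while her clicks are announced. We derive a closed-form key rate that is positive at 78% in the same noise model, and the threshold holds against general attacks with device memory. For a noiseless Poissonian source the protocol reaches the Eberhard limit 2/3 with one-way post-processing, which we prove impossible with announced settings. For ideal pairs at efficiency $2/3+\delta$, the rate against collective attacks is at least $\delta^{7/2}/10$, whereas announced settings allow only $O(\delta^6)$.

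*Introduction. —* Device-independent QKD certifies a secret key from a Bell violation, without a model of the quantum devices [1]. With two settings per party, a violation needs a detection efficiency $\eta>2/3$ [2], and key generation has so far needed more. Noisy preprocessing [3] and numerical entropy bounds [4] brought the threshold for ideal qubits to 80.0%, while an explicit attack limits one-way protocols of that type to 75% [5]. Random post-selection, which is interactive, reaches 68.5% [6]. Devices with memory can exploit its announcements [7], but Sandfuchs and Renner have shown that a sampling step restores security at the same threshold [8].

Real sources are far less forgiving. Liu *et al.* [9] combined post-selection, noisy preprocessing and numerical bounds for a down-conversion source with 99.52% fidelity and dark-count probability $10^{-6}$. Their threshold against collective attacks, 86.2%, is to our knowledge still the lowest for this model.

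Here we lower it to 78%, against general attacks, and remove the remaining gap to 2/3 for noiseless sources (Table I). The optics are unchanged, and Bob's third setting is no longer needed.

Several ingredients are known. Rahaman *et al.* [10] drew a key from the settings of a Hardy test, and a private setting already appears in Ref. [11]. The work closest in method is Vértesi's [12], which uses a private input, post-selection, a noisy bit and state-discrimination bounds to obtain a key from a bound entangled state. Frenkel's formula [13] was applied to key rates in Refs. [14, 15]. Our contribution is a choice of key events, and an entropy bound for them, under which the error-correction cost of photon loss cancels to first order.

**TABLE I.** Threshold efficiencies.

| Source | Work | Post-processing | Attacks | Threshold |
|---|---|---|---|---|
| Ideal pair | [4] | one-way | general | 80.0% |
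| Ideal pair | [6, 8] | two-way | general | 68.5% |
| Ideal pair or noiseless Poissonian | This work | one-way | general | 2/3 |
| Poissonian with noise | [9] | two-way | collective | 86.2% |
| Poissonian with the same noise | This work | two-way | general | ≤ 78% |

*Protocol. —* Alice and Bob have inputs $x,y\in\{1,2\}$ and one detector each. Their outcomes $a,b$ equal 0 for a click and 1 otherwise, with distribution $P(a,b|x,y)$. The steps are listed in Box 1.

> **Box 1: Device-independent QKD with a private setting as the raw key.**
>
> **Assumptions:** Those of Ref. [1], in particular isolated laboratories and trusted private randomness. The devices are used sequentially and may have memory.
>
> **Arguments:** test probability $\gamma$; input bias $p>0$; post-selection probability $0<q\le1$; flip probability $0<\nu<1/2$; block length $\ell$, with $\ell=1$ for collective attacks.
>
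> **Protocol:**
> 1. In each round Alice chooses $x=1$ with probability $p/(1+p)$, and $x=2$ otherwise. With probability $\gamma$, Bob makes the round a test round and chooses $y$ uniformly. Otherwise it is a key round and $y=2$.
> 2. *Sampling* [8]. After the last round, Alice publicly selects one round uniformly from each block of $\ell$. The others are dropped.
> 3. *Test.* The data of the test rounds are disclosed. The parties abort if their estimate of the linear function (A1) is too low.
> 4. *Post-selection.* Alice announces the key rounds in which her detector clicked. Bob keeps such a round if his detector clicked, and with probability $q$ otherwise. He announces only which rounds are kept.
> 5. *Noisy preprocessing.* Alice's raw bit in a kept round is $x$, flipped with probability $\nu$.
> 6. The parties perform error correction from Alice to Bob, verification and privacy amplification.

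For $q=1$ Bob says nothing in step 4, so the post-processing is one-way. The bound of Ref. [5] does not apply, because it assumes announced settings.

*Key rate estimation. —* The rate depends on five numbers. Four are the coincidence and single-click probabilities $c_x=P(0,0|x,2)$ and $s_x=P(0,1|x,2)$. The fifth is

$$G=P(0,0|1,1)-P(0,1|1,2)-P(1,0|2,1).$$

In this notation Eberhard's inequality reads $G\le c_2$. Let $h$ be the binary entropy and define

$$\Phi(m_1,m_2)=(m_1+m_2)\left[h\!\left(\frac{(1-\nu)m_1+\nu m_2}{m_1+m_2}\right)-h(\nu)\right].$$

Against collective attacks, the asymptotic key rate per round is at least

$$r=\frac{G\,\Phi(p,q)+qs_1\Phi(p,1)-\Phi(pc_1,c_2)-q\,\Phi(ps_1,s_2)}{1+p}.\tag{1}$$

Whenever $r>0$, the rate $r^2/40$ is achievable against general attacks (see sections A.2 and A.3 of the Appendix).

To interpret Eq. (1), suppose $c_2=0$. A click then tells Bob that $x=1$, and the third term vanishes. The last term is the cost of the rounds with $x=1$ in which he misses the click. The second term shows that Eve is uncertain about $x$ in those rounds too. These two terms differ by $O(qp^2)$, so any $G>0$ gives a key for small $p$.

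A simpler test avoids logarithms. Put $\varphi(m_1,m_2)=m_1m_2/(m_1+m_2)$ and

$$S_E=G\varphi(p,q)+qs_1\varphi(p,1),\qquad S_B=\varphi(pc_1,c_2)+q\varphi(ps_1,s_2).$$

If $G\ge0$ and $S_E>S_B>0$, a suitable $\nu$ gives

$$r\ge\frac{2\left(\sqrt{S_E}-\sqrt{S_B}\right)^2}{(1+p)\ln2}.\tag{2}$$

*Photonic setup. —* In the noise model of Ref. [9] at $\eta=78\%$, the explicit parameters of section B.1 give $S_E=9.393\times10^{-6}$ and $S_B=9.333\times10^{-6}$. Hence $r>2\times10^{-10}$, and the threshold is at most 78%.

Equation (1) also raises the rates at the operating point of that experiment, near 87.5%. Table II evaluates it on the no-signalling distributions from which Ref. [9] computed its own rates (see section B.3). The table compares two asymptotic analyses of the same distributions. It does not claim an experimentally produced key.

**TABLE II.** Key bits per pulse against collective attacks.

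| Fiber length | Ref. [9] | Eq. (1), one-way |
|---|---|---|
| 20 m | $2.33\times10^{-4}$ | $3.3\times10^{-4}$ |
| 80 m | $5.37\times10^{-5}$ | $2.3\times10^{-4}$ |
| 220 m | $1.30\times10^{-6}$ | $3.1\times10^{-5}$ |

Next, let $\eta=2/3+\delta$ with $0<\delta\le1/3$. One ideal qubit pair per round gives

$$r\ge\delta^{7/2}/10\quad\text{(two-way)},\qquad r\ge\delta^4/4\quad\text{(one-way)}.\tag{3}$$

A noiseless Poissonian source also gives a positive one-way rate for every $\delta>0$ (see section B.2).

Both results need the private setting. Consider any single-detector setup with two settings for Alice and any finite number for Bob, a class that includes those of Refs. [6, 9]. If the settings are announced, no post-processing exceeds $O(\delta^6)$ with single pairs, and none yields a key from a Poissonian source at $\eta\le67.5\%$. At $\eta\le2/3$ no protocol for such a setup yields a key (see section C).

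*Conclusion. —* Taking the key from a setting lowers the efficiency required of a realistic photonic setup by more than eight percentage points, and closes the gap to the Eberhard limit for a noiseless source. All numbers above are substitutions into closed formulas.

The results are asymptotic. Rates near threshold are very small, especially after the quadratic penalty for general attacks, so practical block sizes remain open. Alice's setting must also stay as well shielded as the key itself. Finally, section C limits the rate near the Eberhard limit to $O(\delta^3)$, which leaves the optimal exponent between 3 and 7/2.

## Appendix A: Theoretical analysis

### 1. Model of one round

Quantum systems have arbitrary finite dimension. Let

$$\tau_{ab|xy}=\operatorname{Tr}_{AB}[(M_{a|x}\otimes N_{b|y}\otimes I)\rho_{ABE}]$$

be Eve's subnormalized states. Denote by $Z$ the public record of a round. It takes 19 values: 16 for a test round, and "no click", "discarded" or "kept" for a key round. Let $K$ be the noisy bit in a kept round and a fixed symbol otherwise.

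In a key round, Eve's states for "kept and $x=1$" and "kept and $x=2$" are

$$\rho_1=\frac{p(\tau_{00|12}+q\tau_{01|12})}{1+p},\qquad \rho_2=\frac{\tau_{00|22}+q\tau_{01|22}}{1+p}.$$

After the flip they become $\sigma_1=(1-\nu)\rho_1+\nu\rho_2$ and $\sigma_2=\nu\rho_1+(1-\nu)\rho_2$. The entropy of a key round is therefore

$$H(K|ZE)=\Psi:=-\sum_{j=1,2}D(\sigma_j\|\sigma_1+\sigma_2).$$

Write $P_{\rm keep}=[p(c_1+qs_1)+c_2+qs_2]/(1+p)$. We will show that $\Psi$ is at least

$$\mathcal H(P)=h(\nu)P_{\rm keep}+\frac{G\Phi(p,q)+qs_1\Phi(p,1)}{1+p},\tag{A1}$$

which is linear in $P$. Bob knows his outcome $b$, so error correction costs

$$H(K|Z,b)=h(\nu)P_{\rm keep}+\frac{\Phi(pc_1,c_2)+q\Phi(ps_1,s_2)}{1+p}.\tag{A2}$$

The difference of (A1) and (A2) is $r$. It is achievable against collective attacks by the Devetak–Winter theorem [16], with $\gamma\to0$.

### 2. Lower bound on the conditional von Neumann entropy

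**Lemma 1** (Frenkel [13], in the form of Ref. [17]). *For positive semidefinite matrices $\rho$ and $\sigma$,*

$$\ln2\;D(\rho\|\sigma)=\operatorname{Tr}(\rho-\sigma)+\int_1^\infty\left[\frac{\operatorname{Tr}(\rho-v\sigma)_+}{v}+\frac{\operatorname{Tr}(\sigma-v\rho)_+}{v^2}\right]dv .$$

For positive $X$ and $Y$, define the discrimination error

$$e(X,Y)=\min_{0\le M\le I}\operatorname{Tr}[XM+Y(I-M)]=\operatorname{Tr}Y-\operatorname{Tr}(Y-X)_+ .$$

**Lemma 2.** *With $z=1-2\nu$,*

$$\Psi=h(\nu)\operatorname{Tr}(\rho_1+\rho_2)+\int_0^\infty e(u\rho_1,\rho_2)\,w(u)\,du,$$

$$w(u)=\frac{4z^2}{\ln2\,(1+u)\left[(1+u)^2-z^2(1-u)^2\right]}.$$

*In particular, for scalars, $\Phi(m_1,m_2)=\int_0^\infty\min(um_1,m_2)\,w(u)\,du$.*

*Proof.* Since $\sigma_j\le\sigma_1+\sigma_2$, the first integrand in Lemma 1 vanishes. Substitute $v=1+\lambda$ for $j=1$ and $v=1+1/\lambda$ for $j=2$, and add the results:

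$$\ln2\;\Psi=\int_0^\infty\frac{e(\lambda\sigma_1,\sigma_2)}{\lambda(1+\lambda)}\,d\lambda .$$

Now $\sigma_2-\lambda\sigma_1=(1-\nu-\lambda\nu)\rho_2-(\lambda(1-\nu)-\nu)\rho_1$. Outside the interval $\nu/(1-\nu)<\lambda<(1-\nu)/\nu$ this operator has a definite sign, so the integrand is linear in $\operatorname{Tr}\rho_1$ and $\operatorname{Tr}\rho_2$.

Inside the interval, put $\lambda=(\nu+(1-\nu)u)/(1-\nu+\nu u)$ with $u>0$. Then $e(\lambda\sigma_1,\sigma_2)$ is a linear function of the two traces plus $z\,e(u\rho_1,\rho_2)/(1-\nu+\nu u)$. Using $d\lambda=z\,du/(1-\nu+\nu u)^2$ gives the weight $w$. Setting $\rho_2=0$ or $\rho_1=0$ shows that both coefficients of the linear part equal $h(\nu)$. ∎

**Proposition 1.** *For every state and all measurements, $\Psi\ge\mathcal H(P)$.*

*Proof.* Every nonnegative no-signalling table, normalized or not, satisfies

$$c_1\ge G,\qquad c_2+s_2\ge G+s_1.\tag{A3}$$

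The first inequality follows from $P(0,0|1,1)\le c_1+s_1$. The second follows from

$$P(0,0|1,1)-P(1,0|2,1)\le P(0,0|2,1)\le c_2+s_2.$$

Fix $u>0$, put $v=up$, and define the linear function

$$\Lambda(P)=G\min(v,q)+qs_1\min(v,1).$$

We claim that every such table obeys

$$v(c_1+qs_1)\ge\Lambda(P),\qquad c_2+qs_2\ge\Lambda(P).\tag{A4}$$

The first bound holds because $c_1\ge\max(G,0)$. For the second, note that $c_2+qs_2\ge q(c_2+s_2)$. If $G\ge0$, this is at least $qG+qs_1\ge\Lambda$ by (A3). If $G<0$, then

$$q(c_2+s_2)\ge q\min(v,1)(G+s_1)\ge\Lambda,$$

because $q\min(v,1)\le\min(v,q)$.

Let $M$ attain $e(u\rho_1,\rho_2)$. The tables $P_M=\operatorname{Tr}[M\tau_{ab|xy}]$ and $P_{I-M}$ are nonnegative and no-signalling, and they sum to $P$. Apply the first bound in (A4) to $P_M$ and the second to $P_{I-M}$:

$$(1+p)\,e(u\rho_1,\rho_2)\ge\Lambda(P_M)+\Lambda(P_{I-M})=\Lambda(P).$$

Integrating against $w(u)$ and using Lemma 2 proves the claim. ∎

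To obtain Eq. (2), put $W=2z^2/\ln2$. Then

$$\frac{2W}{(1+u)^3}\le w(u)\le\frac{1}{1-z^2}\,\frac{2W}{(1+u)^3},\qquad \int_0^\infty\frac{2\min(um_1,m_2)}{(1+u)^3}\,du=\varphi(m_1,m_2).\tag{A5}$$

For $G\ge0$ this gives $(1+p)r\ge W[S_E-S_B/(1-z^2)]$. The choice $1-z^2=\sqrt{S_B/S_E}$ yields Eq. (2).

### 3. Security against general attacks

We use the sequential model of Ref. [8]. The devices hold a memory $R$, initially in an arbitrary joint state with Eve. Each round measures $R$ locally according to $x$ and $y$, and may then update it arbitrarily. Let $H^\uparrow_\alpha$ be the optimized sandwiched Rényi entropy.

**Lemma 3** (Sandfuchs and Renner [8], Theorem 2.1). *Let $\alpha>1$, and apply $n\ell$ channels $R\to RA_jZ_j$ in sequence. Suppose each satisfies $H^\uparrow_\alpha(A_j|Z_jF)\ge h_*$ for every input state on $R$ and any reference $F$. Select one round uniformly from each block of $\ell$, with indices $I^n$ and outputs $\bar A^n\bar Z^n$. Then*

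$$H^\uparrow_\alpha(\bar A^n|\bar Z^nI^nE)\ge n\left[h_*-\frac{2\log_2|Z|}{\ell}-(\alpha-1)C\right],$$

*where $C$ depends only on $\ell$ and the alphabet sizes.*

**Proposition 2.** *If the honest distribution has $r>0$, Box 1 achieves the asymptotic rate $r^2/40$ against general attacks.*

*Proof.* Write $\mathcal H(P)=\sum\lambda_{abxy}P(a,b|x,y)$. Give a test round the score $g(Z)=(1-\gamma)\lambda_{abxy}/\Pr[\text{test},x,y]$, and a key round the score 0. Proposition 1 gives $H(K|ZF)\ge\mathbb E\,g(Z)$ for every input state.

We include the test by the auxiliary-register method of Ref. [18]. Let $g_*=\max g$. For the analysis only, generate from $Z$ a private variable $Y$ on a fixed finite alphabet, with Shannon entropy $g_*-g(Z)$. Then $H(KY|ZF)\ge g_*$. By Fact 2.3 of Ref. [8], $H^\uparrow_\alpha(KY|ZF)\ge g_*-O(\alpha-1)$ uniformly in the input. Lemma 3 therefore applies to $A=KY$, with $2\log_219<8.5$.

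Put $S=\bar Z^nI^n$ and $\alpha'=1-1/\alpha$. Given the classical record $S=s$, the variable $\bar Y^n$ is independent of everything else, so

$$2^{-\alpha'H^\uparrow_\alpha(\bar K^n\bar Y^n|SE)}=\sum_s\Pr[s]\;2^{-\alpha'\left[H^\uparrow_\alpha(\bar K^n|E)_s+H_\alpha(\bar Y^n)_s\right]}.$$

The test accepts on the event $\Omega$ that the mean score is at least $h_0=(1-\gamma)\mathcal H(P_{\rm honest})-n^{-1/3}$. On $\Omega$ we have $H_\alpha(\bar Y^n)_s\le n(g_*-h_0)$. Restricting the sum to $\Omega$ gives

$$H^\uparrow_\alpha(\bar K^n|SE)_{|\Omega}\ge n\left[h_0-\frac{8.5}{\ell}-O(\alpha-1)\right]-\frac1{\alpha'}\log_2\frac1{\Pr[\Omega]}.$$

Take $\alpha=1+n^{-1/2}$ and use $H^\varepsilon_{\min}\ge H^\uparrow_\alpha-\log_2(2/\varepsilon^2)/(\alpha-1)$ [19]. For fixed $\varepsilon$, either $\Pr[\Omega]<\varepsilon$ or

$$H^\varepsilon_{\min}(\bar K^n|SE)_{|\Omega}\ge n(h_0-8.5/\ell)-O(\sqrt n).$$

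Honest devices pass the test with probability tending to one. They also pass error correction with a syndrome of length $n(1-\gamma)H(K|Z,b)+o(n)$, by the Slepian–Wolf theorem. Subtract this length and a verification hash, and apply the leftover hash lemma [19]. The resulting rate is $(r'-8.5/\ell)/\ell$, where $r'=(1-\gamma)r\le1$. With $\gamma=1/20$ and $\ell=\lceil17/r'\rceil$, it is at least $r'^2/36>r^2/40$. ∎

## Appendix B: Evaluation for photonic systems

### 1. The realistic source

Each pair is in the state $V|\psi\rangle\langle\psi|+(1-V)I/4$, with $|\psi\rangle\propto|\mathrm{HV}\rangle+t|\mathrm{VH}\rangle$. Alice's detector receives the polarization $|\mathrm V\rangle+a_x|\mathrm H\rangle$, and Bob's receives $|\mathrm H\rangle+b_y|\mathrm V\rangle$. One pair gives the click and coincidence probabilities

$$\alpha_x=\eta\left[\frac{V(t^2+a_x^2)}{(1+t^2)(1+a_x^2)}+\frac{1-V}2\right],$$

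$$\kappa_{xy}=\eta^2\left[\frac{V(t+a_xb_y)^2}{(1+t^2)(1+a_x^2)(1+b_y^2)}+\frac{1-V}4\right].$$

Bob's click probability $\beta_y$ has the form of $\alpha_x$, with $b_y$ in place of $a_x$.

The number of pairs is Poissonian with mean $\mu$, and the dark-count probability is $p_d$. The no-click probabilities are then $\bar A_x=(1-p_d)e^{-\mu\alpha_x}$ and $\bar B_y=(1-p_d)e^{-\mu\beta_y}$, and

$$P(0,0|x,y)=(1-\bar A_x)(1-\bar B_y)+\bar A_x\bar B_y\left(e^{\mu\kappa_{xy}}-1\right).\tag{B1}$$

Reference [9] has $p_d=10^{-6}$ and $(1+3V)/4=0.9952$, so $V=0.9936$. We choose

$$\eta=0.78,\quad t=0.32,\quad a_1=-b_1=0.093,\quad b_2=-a_2=0.555,\quad\mu=0.0025.$$

This gives

$$\alpha_1=\beta_1=0.0798961,\qquad\alpha_2=\beta_2=0.2230855,$$

$$\kappa_{11}=0.0532229,\qquad\kappa_{12}=\kappa_{21}=0.0583708,\qquad\kappa_{22}=0.0010194.$$

By symmetry $P(1,0|2,1)=s_1$. In units of $10^{-6}$, Eq. (B1) yields $P(0,0|1,1)=133.053$ and

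$$c_1=145.939,\quad s_1=54.781,\quad c_2=2.858,\quad s_2=555.700,\quad G=23.491.$$

With $p=1/4$ and $q=1/2$, in the same units,

$$S_E=\frac G6+\frac{s_1}{10}>9.392,\qquad S_B=\varphi\!\left(\frac{c_1}4,c_2\right)+\frac12\,\varphi\!\left(\frac{s_1}4,s_2\right)<9.334.$$

Equation (2) then gives $r>2\times10^{-10}$. Reference [9] truncates at three pairs and assigns dark counts pair by pair. At our $\mu$ this changes each probability by less than $10^{-11}$, which affects neither inequality.

### 2. Approach to the Eberhard limit

**Proposition 3.** *Equation (3) holds for one ideal pair per round. For a Poissonian source with $V=1$ and $p_d=0$, the one-way rate is positive at every $\eta>2/3$ if $\mu$ is small enough.*

*Proof.* Take $t=\delta$, $a_1=b_1=0$ and $b_2=-a_2=\sqrt\delta$. For a single pair,

$$c_2=0,\qquad s_1=\frac{\eta\delta^2}{3(1+\delta)(1+\delta^2)}\ge\frac{\delta^2}5,\qquad G=(5\delta+3\delta^2)s_1.$$

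Take $\nu=1/4$, so that $W=1/(2\ln2)$. Lemma 2 and (A5) give

$$\Phi(ps_1,s_2)-s_1\Phi(p,1)\le s_1\int_0^\infty(up-1)_+\,w(u)\,du\le\frac43Ws_1p^2 .$$

Hence

$$(1+p)\,r\ge Ws_1\left[5\delta\,\varphi(p,q)-\tfrac43qp^2\right].$$

The choice $p=q=\sqrt\delta$ gives $r\ge\delta^{7/2}/10$. The choice $p=\delta$, $q=1$ gives $r\ge\delta^4/4$.

For the Poissonian source, each of $G,c_x,s_x$ equals $\mu$ times its single-pair value, up to $O(\mu^2)$. Equation (1) is continuous and homogeneous of degree one in these numbers. Thus $r/\mu$ tends to the positive single-pair rate as $\mu\to0$. ∎

### 3. Analysis of the published data

We use the last table of Ref. [9] and exchange the roles of the parties, so that $c_y=P(0,0|2,y)$ and $s_y=P(1,0|2,y)$. We set $p=1/2$ and $q=1$. Substituting Table III into Eq. (1) gives Table II, rounded down.

**TABLE III.** Inputs and values of Eq. (1). Probabilities and rates are in units of $10^{-3}$.

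| Fiber | $G$ | $c_1$ | $s_1$ | $c_2$ | $s_2$ | $\nu$ | $r$ |
|---|---|---|---|---|---|---|---|
| 20 m | 1.7004 | 4.2639 | 0.8730 | 0.1527 | 8.2059 | 0.1 | 0.335 |
| 80 m | 1.3827 | 3.6372 | 0.7905 | 0.1362 | 6.9559 | 0.1 | 0.236 |
| 220 m | 1.4607 | 4.2038 | 0.9707 | 0.3215 | 8.0002 | 0.2 | 0.031 |

## Appendix C: Limits of protocols with announced settings

Let a pair have any state, purified to $\psi$. Alice has click projectors $A_1,A_2$ and Bob has finitely many $B_y$. General effects reduce to this case by dilation. After loss,

$$\alpha_x=\eta\langle A_x\rangle,\qquad\beta_y=\eta\langle B_y\rangle,\qquad\kappa_{xy}=\eta^2\langle A_xB_y\rangle.$$

Each party draws its settings independently in every round.

**Proposition 4.** *Let $\eta=2/3+\delta\le0.675$.*

*(i) If $\delta\le0$, no key can be obtained from single pairs or from a Poissonian source.*

*(ii) If $\delta>0$, the single-pair rate is $O(\delta^3)$. With announced settings it is $O(\delta^6)$. The constants are absolute.*

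*(iii) With announced settings, the rate for a Poissonian source is zero for every $\mu$.*

*Proof.* We construct a convex-combination attack [5, 20] and use the intrinsic-information bound [21].

*Step 1: a test for locality.* For a nonnegative no-signalling table of total weight $T$, define

$$L_y=\kappa_{1y}+\kappa_{2y}-\beta_y,\qquad L'_y=\alpha_1+\alpha_2-T-L_y,$$

$$U_y=\alpha_1-\kappa_{1y}+\kappa_{2y},\qquad U'_y=\alpha_2-\kappa_{2y}+\kappa_{1y}.$$

Fix $y$ and couple Alice's two potential outcomes, separately for each $b$. The total weight $Q$ of "both settings click" can be any number in the nonempty interval

$$\max\{0,\alpha_1+\alpha_2-T,L_y,L'_y\}\le Q\le\min\{\alpha_1,\alpha_2,U_y,U'_y\}.\tag{C1}$$

If one $Q$ serves all $y$, the couplings glue into a local model, as in Ref. [22].

For our table $T=1$. By Tsirelson's bound, both $U_{y'}-L'_y$ and $U'_{y'}-L'_y$ are at least

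$$1-\eta^2(1+\sqrt2)/2-2\eta(1-\eta)>0.$$

So the table is local unless, after possibly exchanging Alice's labels,

$$J:=\max_yL_y-\min_yU_y>0.$$

A local table gives no key, nor does a Poissonian number of copies of it. We therefore assume $J>0$.

*Step 2: quantum constraints.* Let $B$ and $B'$ attain the maximum and the minimum in $J$. Define

$$d_0=\|(A_1-B)\psi\|,\quad d_1=\|A_1(I-B')\psi\|,\quad d_2=\|(I-A_2)B\psi\|,\quad d_3=\|A_2B'\psi\|.$$

Put $M=\langle A_1+B\rangle/2$ and $\Delta=d_0^2/2+d_1^2+d_2^2+d_3^2$. Expanding the norms gives

$$J=\eta(3\delta M-\eta\Delta).\tag{C2}$$

Thus $J>0$ requires $\delta>0$, which proves (i). It also requires $\Delta<M/27$.

We claim that $\Delta\ge M^{3/2}/10$. By Jordan's lemma and convexity, it suffices to treat a normalized two-qubit block with rank-one projectors. Take $A_1=B=|1\rangle\langle1|$. Let $A_2$ and $B'$ project on $\cos\theta|1\rangle+\sin\theta|0\rangle$, with $\theta=\theta_A,\theta_B\in[0,\pi/2]$. Write $\psi_{ij}$ for the components of the state, and put $\zeta=\sin^2\theta_A+\sin^2\theta_B$.

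The claim is immediate if $\Delta\ge M/10$ in the block. Otherwise $\|\psi_{11}\|^2=M-d_0^2/2>0.9M$. The triangle inequality gives

$$\sin\theta_B\|\psi_{11}\|\le d_1+\|\psi_{10}\|,\qquad\sin\theta_A\|\psi_{11}\|\le d_2+\|\psi_{01}\|.$$

Hence $\zeta\|\psi_{11}\|^2\le3\Delta$, and $\zeta\le10\Delta/(3M)<1/3$. Expanding $d_3$ gives $d_3\ge(1-\zeta)\|\psi_{11}\|-\sqrt\zeta\,d_0-\zeta/2$. By Cauchy–Schwarz,

$$\frac\zeta2\ge\frac23\sqrt{0.9M}-\sqrt{(1+2\zeta)\Delta}\ge0.22\sqrt M.$$

Together with $\Delta\ge0.3M\zeta$, this proves the claim.

Return to the full state. Equation (C2) now gives $J\le600\delta^3$ and $\sqrt M<10/27$. Both $\langle A_1\rangle$ and $\langle B\rangle$ lie within $d_0^2/2\le M/27$ of $M$. Take the inner product of $A_2\psi$ with

$$B\psi=(B-A_1)\psi+A_1(I-B')\psi+A_1B'\psi.$$

This yields

$$\tfrac{26}{27}M\le\langle A_2B\rangle\le\sqrt{\langle A_2\rangle}\,(d_0+d_1)+d_3\sqrt{\langle A_1\rangle}\le\tfrac13\sqrt{\langle A_2\rangle M}+\tfrac{\sqrt{28}}{27}M.$$

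These estimates, together with $J\le3\delta\eta M$, imply

$$\alpha_2\ge5\alpha_1,\qquad\alpha_1<0.1<(1-\eta)^2,\qquad(1-\eta)\alpha_1\ge12J.\tag{C3}$$

*Step 3: the attack.* With probability $8J$, Eve sends $(|\mathrm{HH}\rangle+|\mathrm{VV}\rangle)/\sqrt2$. Alice's device uses polarizer angles $60^\circ$ for $x=1$ and $0^\circ$ for $x=2$. Bob's uses $30^\circ$ (type I), uses $90^\circ$ (type II), or never clicks (type III). Table IV lists the contributions.

**TABLE IV.** The nonlocal part, in units of $J$. Outcomes are ordered as both click, only Alice, only Bob, neither.

| Type | $x=1$ | $x=2$ | $L,L',U,U'$ |
|---|---|---|---|
| I | 3, 1, 1, 3 | 3, 1, 1, 3 | 2, −2, 4, 4 |
| II | 3, 1, 1, 3 | 0, 4, 4, 0 | −1, 1, 1, 7 |
| III | 0, 4, 0, 4 | 0, 4, 0, 4 | 0, 0, 4, 4 |

Set $Q=\max L_y-2J=\min U_y-J$. Since $\kappa_{1y}\le\eta\alpha_1$, (C3) gives

$$U_y\ge12J,\qquad L_y\le\alpha_1-12J,\qquad U_y-L_y\ge12J.$$

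In particular $11J\le Q\le\alpha_1-14J$. Assign to $y$ type I if $L_y>Q$, type II if $U_y<Q+4J$, and type III otherwise. The gap $U_y-L_y\ge12J$ makes the first two cases exclusive.

Subtract the nonlocal part from the table. The remainder is nonnegative, for the following reasons.

- The original entries "only Alice" and "neither" are at least $12J$.
- For type I, $\kappa_{xy}\ge L_y>11J$. For type II, $\kappa_{1y}\ge\alpha_1-U_y>10J$.
- For both types, the entry "only Bob" is at least $(1-\eta)\kappa_{1y}/\eta>4J$.

The remainder also satisfies (C1) with this $Q$. The conditions on $L_y$ and $U_y$ follow from the choice of types and the gap. The others follow from the bounds on $Q$, together with $\alpha_1+\alpha_2<1$, $L'_y\le\alpha_1-(1-\eta)^2<0$ and $U'_y\ge(1-\eta)\alpha_2\ge\alpha_1$.

The remainder is therefore local, and Eve implements it with deterministic strategies that she knows. Alice's pair $(x,a)$ holds at most two bits, so the mutual information conditioned on Eve's record is at most $16J=O(\delta^3)$.

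*Step 4: announced settings.* Eve now knows both outcomes of every local round. She may coarse-grain her record by merging some of these rounds with the nonlocal ones.

The weights $(0,4,0,4)J$ already form a product distribution. She turns $(3,1,1,3)J$ into the product $(3,9,1,3)J$ by adding "only Alice" rounds. To $(0,4,4,0)J$ she adds "neither" rounds of weight $(1-\eta)^2$. Bounding the mutual information of this last class by its $\chi^2$ divergence limits the rate to

$$\frac{16J^2}{(1-\eta)^2\ln2}=O(\delta^6).$$

This proves (ii).

For a Poissonian source, Eve attacks each pair independently, and a device clicks if any of its pairs does. In the two product cases she retains the number of merged pairs and the outcomes of all other pairs. In the case $(0,4,4,0)$ she retains only the outcomes of the local pairs. By Poisson thinning, the numbers of nonlocal pairs that click only at Alice and only at Bob are independent of each other and of the local pairs. In every case $a$ and $b$ are independent given her record. The intrinsic information vanishes, which proves (iii). ∎
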